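# Time-filtered pressure splitting for the Navier–Stokes equations: unconditional stability at every order, and for the classical second-order scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent splitting schemes advance an incompressible flow with one Helmholtz solve per velocity component and one pressure Poisson solve. We prove that the classical second-order scheme of Guermond and Shen (2003) is unconditionally stable on every smooth bounded domain. We also show that a time filter on the pressure gives unconditionally stable splitting schemes of every order on every bounded Lipschitz domain, including discretizations by standard continuous finite elements. For the Navier–Stokes equations with explicit convection, we prove full-order velocity and pressure error estimates without a CFL condition. Earlier results of this kind were limited to order four, $C^3$ domains and no spatial discretization.

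## 1. Introduction

Let $\Omega$ be a bounded domain in two or three dimensions, with boundary $\Gamma$. After scaling the viscosity to 1, the Navier–Stokes equations are
$$
\mathbf u_t-\Delta \mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla \mathbf p=f,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u|_\Gamma=0. \tag{1}
$$
For the Stokes part, with time step $\tau$, the classical second-order consistent splitting scheme [1] is
$$
\begin{aligned}
&\frac{3u^n-4u^{n-1}+u^{n-2}}{2\tau}-\Delta u^n+\nabla(2p^{n-1}-p^{n-2})=f^n,\qquad u^n|_\Gamma=0,\\
&(\nabla p^n,\nabla\psi)=(f^n+\Delta u^n-\nabla\operatorname{div}u^n,\nabla\psi)\qquad\forall\psi\in H^1(\Omega).
\end{aligned}\tag{2}
$$
Its stability is delicate because the explicit pressure term has the same differential order as the implicit viscous term.

### Previous results

Guermond and Shen [1] proved stability of the first-order scheme. Johnston and Liu [2] studied closely related schemes by normal modes. Liu, Liu and Pego [3] treated a first-order scheme for (1) on $C^3$ domains through a commutator estimate.

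The strongest general results are due to Huang and Shen [4, 5]. They modify the scheme by expanding about $t_{n+\beta}$, and prove stability and optimal convergence for orders $2,3,4$ with $\beta=3,6,9$. Their analysis is semidiscrete, requires a $C^3$ boundary, and gives constants that grow with the final time. They leave polygonal domains and spatial discretization open. Their analysis does not cover (2), which is the case $\beta=1$. The stability of the unmodified second-order scheme is still recorded as open in September 2026 [6].

Three other results are relevant. Seibold, Shirokoff and Zhou [7] construct stable high-order schemes with explicit pressure in a channel. Huang, Shen and Wang [8] obtain long-time bounds by rescaling an arbitrary predictor, and leave its convergence to a separate analysis. Ding, Luo and Mao [9] prove finite element error estimates up to order six, but solve a coupled Stokes system at each step.

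### What is new

1. Scheme (2) is unconditionally stable on smooth domains (Theorem 1).
2. On every Lipschitz domain there are splitting schemes of every order that are stable for the Stokes equations, uniformly in the time step, mesh size and final time (Theorem 2).
3. These schemes, and the classical one, converge with full order for (1) (Theorem 3).
4. Within our class of schemes and above order two, no single filter is stable uniformly in the time step and final time on all domains (Theorem 4).

### Method

We take two ideas from DeCaria and Schneier [10], who study coupled velocity–pressure solves. First, a *time filter*, meaning a linear combination of stored values, can change the properties of a scheme without an extra solve. Second, an extrapolated term is the implicit term minus a time difference, and the numerical dissipation of backward Euler can absorb the resulting defect.

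Here we filter the pressure and compare the split scheme with the coupled backward Euler scheme. The dissipation of the latter also controls the explicit convection.

We use generating functions as in Lubich [11], and a parameter-uniform inf-sup condition as in Mardal, Schöberl and Winther [12]. The one-scale filter $H_\eta^k$ below has the same symbol as the extrapolation error in the IMEX methods of [13, 7].

## 2. Schemes and results

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and $t_n=n\tau$. Pressures have mean zero. "Smooth" means $C^\infty$.

**Theorem 1.** *Let $\Omega$ be smooth. There are $C,\omega,\tau_0>0$, depending only on $\Omega$, with the following property. For all $\tau>0$, $N\ge2$, $u^0,u^1\in H_0^1$ and $p^0,p^1\in H^1$, the solution of (2) satisfies*
$$
\max_{n\le N}\|\nabla u^n\|^2+\tau\sum_{n=2}^N\big(\|u^n\|_{H^2}^2+\|\nabla p^n\|^2\big)
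\le Ce^{\omega t_N}\Big[\sum_{j=0}^1\big(\|\nabla u^j\|^2+\tau\|\nabla p^j\|^2\big)+\tau\sum_{n=2}^N\|f^n\|^2\Big].
$$
*For $\tau\le\tau_0$, the factor $e^{\omega t_N}$ can be omitted.*

### 2.1 Spaces

Let $\Omega$ be Lipschitz. We allow two choices of velocity and pressure spaces $(X,M)$.

* **Semidiscrete.** $X=H_0^1$ and $M=L_0^2$. We set $h=0$.
* **Finite elements.** $\Omega$ is a polygon or polyhedron with quasi-uniform simplicial meshes of size $h$. The space $X\subset H_0^1$ is a conforming finite element space, and $M\subset H^1\cap L^2_0$ is a Lagrange space. We assume a Fortin operator $I_h:H_0^1\to X$ with
$$(\operatorname{div}(v-I_hv),\psi)=0\quad(\psi\in M),\qquad \|v-I_hv\|+h\|\nabla I_hv\|\le Ch\|\nabla v\|.$$

Examples are the MINI element and, under the mesh assumption of [14], the lowest-order Taylor–Hood element.

Let $\Pi$ be the $L^2$ projection onto $M$. For $v\in L^2$, define $\Psi v\in M\cap H^1$ by
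$$(\nabla\Psi v,\nabla\psi)=(v,\nabla\psi)\qquad\forall\psi\in M\cap H^1.$$
Then $Q=\nabla\Psi$ is an orthogonal projection in $L^2$. Put
$$Z=\{v\in X:\Pi\operatorname{div}v=0\}=\{v\in X:Qv=0\}.$$

**Lemma 1.** *There is $K\geq1$, independent of $h$, such that every $\phi\in M$ equals $\Pi\operatorname{div}w$ for some $w\in X$ with*
$$\|\nabla w\|\le K\|\phi\|,\qquad \|w\|\le KS(\phi),\qquad S(\phi):=\sup_{\psi\in M\cap H^1}\frac{|(\phi,\psi)|}{\|\nabla\psi\|}.$$

*Proof.* On a bounded Lipschitz domain, the Bogovskiĭ operator $\mathcal B:L_0^2\to H_0^1$ satisfies $\operatorname{div}\mathcal B\phi=\phi$, $\|\nabla\mathcal B\phi\|\le C\|\phi\|$ and $\|\mathcal B\phi\|\le C\|\phi\|_{(H^1)'}$; see [15]. This proves the semidiscrete case.

For finite elements, take $w=I_h\mathcal B\phi$. The $H^1$ stability of $\Pi$ gives $\|\phi\|_{(H^1)'}\le CS(\phi)$. The inverse inequality and $\|\phi\|^2\le S(\phi)\|\nabla\phi\|$ give $h\|\phi\|\le CS(\phi)$. Hence $\|w\|\le\|\mathcal B\phi\|+Ch\|\phi\|\le CS(\phi)$. ∎

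### 2.2 Filtered schemes

Let $\zeta$ denote both a complex variable and the backward shift, $\zeta u^n=u^{n-1}$. Put $\delta=1-\zeta$, and let $\mathbb D$ be the open unit disc. Rational functions of $\zeta$ act on sequences through their Taylor series.

A pair $(d,r)$ of real rational functions is **admissible of order $k\ge2$** if:

* neither function has a pole in $\overline{\mathbb D}$ or a zero in $\overline{\mathbb D}\setminus\{1\}$;
* $d(e^{-z})=z+O(z^{k+1})$, and $|\arg d|\le\Theta$ in $\mathbb D$ for some $\Theta\in[\pi/2,\pi)$;
* $r(0)=1$ and $r=O(\delta^k)$.

These conditions imply, on $\overline{\mathbb D}$,
$$|d|\asymp|\delta|,\qquad |d-\delta|\le C|\delta|^2,\qquad |r|\le C|\delta|^k. \tag{3}$$

With $D=d(\zeta)/\tau$, the scheme determines $u^n\in X$ and $p^n,q^n\in M$ from
$$
\begin{aligned}
&q^n=(1-r(\zeta))p^n+g^n,\\
&(Du^n,v)+(\nabla u^n,\nabla v)-(q^n,\operatorname{div}v)=F^n(v)\qquad\forall v\in X,\\
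&p^n=q^n+\Psi Du^n-\Pi\operatorname{div}u^n .
\end{aligned}\tag{4}
$$
In computations $g=0$; we include it to represent perturbations. Since $r(0)=1$, the predicted pressure $q^n$ uses only earlier pressures. A step therefore needs one scalar Helmholtz solve per component, one Poisson solve and the projection $\Pi$. Only finitely many fields are stored; see (10).

The choice $d=\delta+\delta^2/2$, $r=\delta^2$ is the classical scheme. Indeed, applying $Q$ to the momentum equation shows that the last lines of (2) and (4) agree.

Our basic filter is
$$H_\eta(\zeta)=\frac{1-\zeta}{1-(1-\eta)\zeta},\qquad 0<\eta\le1 .$$
We consider two cases. The positive thresholds $\eta_0$ and $\tau_0$ are obtained in Sections 4 and 5.

**Case (L).** $\Omega$ is Lipschitz, either choice of spaces is allowed, and $\tau>0$ is arbitrary. The function $d$ is any admissible one of order $k$, and
$$r=H_\eta H_{\eta^2}^{\,k-1},\qquad 0<\eta\le\eta_0(d,k,K). \tag{5}$$

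**Case (S).** $\Omega$ is smooth, the spaces are semidiscrete, and $\tau\le\tau_0(\Omega,d,r)$. The pair $(d,r)$ is admissible and satisfies
$$r(\zeta)+\sqrt{1+x\,d(\zeta)}\ne0\qquad\text{for all }|\zeta|\le1,\ x\ge0, \tag{6}$$
with the principal square root.

Section 4 shows that both cases contain schemes of every order. In (L), one may use BDF$k$ for $k\le6$. Condition (6) does not involve $\Omega$. It holds for the classical scheme, and for BDF3, BDF4 and BDF5 with $r=H_{1/2}^3$, $H_{1/4}^4$ and $H_{1/10}^5$, respectively.

Define, with $g^{-1}=0$,
$$
\|F\|_{X'}=\sup_{v\in X}\frac{|F(v)|}{\|\nabla v\|},\qquad
\|F\|_*=\sup_{v\in X}\frac{|F(v)|}{(\|v\|^2+\min(\tau,1)\|\nabla v\|^2)^{1/2}},
$$
$$[g]_N=\sum_{n=0}^N\big(\tau\|g^n\|_{H^{1/2}}+\|\delta g^n\|_{H^{1/2}}\big).$$
We have $\|F\|_{X'}\le C\|F\|_*$, and $\|F\|_*\le\|f\|$ when $F=(f,\cdot)$.

**Theorem 2.** *Assume (L) or (S). Let (4) hold for $n\ge0$, with $g^n\in M\cap H^{1/2}$, and let $u^n=u_*\in Z$ and $p^n=0$ for $n<0$. Then*
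$$
\max_{n\le N}\|\nabla u^n\|^2+\tau\sum_{n=0}^N\big(\|\delta u^n/\tau\|^2+\|\nabla u^n\|^2+\|p^n\|^2\big)
\le C\Big(\|\nabla u_*\|^2+\tau\sum_{n=0}^N\|F^n\|_*^2+[g]_N^2\Big). \tag{7}
$$
*If $g=0$, then also*
$$
\max_{n\le N}\|u^n\|^2+\tau\sum_{n=0}^N\|\nabla u^n\|^2\le C\Big(\|u_*\|^2+\tau\sum_{n=0}^N\|F^n\|_{X'}^2\Big). \tag{8}
$$
*The constant $C$ is independent of $\tau$, $h$ and $N$.*

### 2.3 The nonlinear problem

Suppose (1) has a solution
$$(\mathbf u,\mathbf p)\in C^{k+1}([0,T];H^{1+m}\times H^m),\qquad m>\tfrac12 .$$
For finite elements, assume $m\le\ell$, where $X$ and $M$ contain the Lagrange elements of degrees $\ell$ and $\ell-1$. The Stokes projection $(U,P)(t)\in Z\times M$ is defined by
$$(\nabla (U-\mathbf u),\nabla v)-(P-\mathbf p,\operatorname{div}v)=0\qquad\forall v\in X. \tag{9}$$

Write $d=d_1/d_0$ and $r=r_1/r_0$ in lowest terms, with $d_0(0)=r_0(0)=1$. Let $J\ge k$ bound the degrees of these four polynomials. Put $B(v)=v\cdot\nabla v$, and let $u_\sharp^n=(1-\delta^k)u^n$ be the usual explicit extrapolation. For $n\ge J$, the scheme is
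$$
\begin{aligned}
&r_0q^n=(r_0-r_1)p^n,\qquad d_0w^n=d_1u^n/\tau,\\
&(w^n,v)+(\nabla u^n,\nabla v)-(q^n,\operatorname{div}v)=\langle f(t_n)-B(u_\sharp^n),v\rangle\qquad\forall v\in X,\\
&p^n=q^n+\Psi w^n-\Pi\operatorname{div}u^n .
\end{aligned}\tag{10}
$$
This is the finite-memory form of (4), with $w^n\in X$ representing $Du^n$. At the grid times, set $e=u-U$, $e_w=w-U_t$, $e_p=p-P$ and $e_q=q-P$.

**Theorem 3.** *Assume (L) or (S), and suppose the starting values satisfy*
$$\|\nabla e^j\|+\tau^{-1}\|e^j\|+\|e_w^j\|+\|e_p^j\|_{H^{1/2}}+\|e_q^j\|_{H^{1/2}}\le C_0(\tau^k+h^m),\qquad 0\le j<J.$$
*There are $C,\tau_*,h_*>0$ such that, for all $\tau\le\tau_*$ and $h\le h_*$,*
$$\max_{t_n\le T}\|\nabla(u^n-\mathbf u(t_n))\|+\Big(\tau\sum_{t_n\le T}\|p^n-\mathbf p(t_n)\|^2\Big)^{1/2}\le C(\tau^k+h^m).$$
*No relation between $\tau$ and $h$ is required.*

The filter in (L) depends on the domain through $K$. Above order two, some dependence on the domain is necessary.

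**Theorem 4.** *For every admissible pair of order $k\ge3$, there is an ellipse on which the semidiscrete scheme does not satisfy (8) with a constant independent of $\tau$ and $N$.*

**Scope.** Time steps are uniform. We make no claim for the unfiltered scheme (2) on polygons or with finite elements. We have not optimized $\eta_0$, and the truncation constant of (5) is $\eta^{1-2k}$, which can be large. Theorem 3 uses norms available to continuous finite elements, whereas [5] also estimates higher spatial derivatives of the error.

## 3. The symbol of the scheme

Complexify all spaces, taking functionals to be conjugate-linear. For $\zeta\in\mathbb D$, put $s=d(\zeta)/\tau$, $\lambda=|s|$ and $\gamma=\cos(\Theta/2)$. Define
$$
\begin{aligned}
b_0(u,v)&=s(u,v)+(\nabla u,\nabla v),&\|v\|_\lambda^2&=\lambda\|v\|^2+\|\nabla v\|^2,\\
a(u,v)&=s(Qu,Qv)+(\Pi\operatorname{div}u,\Pi\operatorname{div}v),\quad&|v|_\lambda^2&=\lambda\|Qv\|^2+\|\Pi\operatorname{div}v\|^2,
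\end{aligned}
$$
and
$$c=b_0-a,\qquad b=b_\zeta=b_0+(r^{-1}-1)a=c+r^{-1}a .$$
Let $\|\cdot\|_\lambda'$ be the norm dual to $\|\cdot\|_\lambda$.

For $x,y\ge0$ we have $|sx+y|\ge\gamma(\lambda x+y)$. Therefore
$$|b_0(v,v)|\ge\gamma\|v\|_\lambda^2,\qquad |a(v,v)|\ge\gamma|v|_\lambda^2 .$$
Since $\|Qv\|\le\|v\|$ and $\|\operatorname{div}v\|\le\|\nabla v\|$ on $H_0^1$, we have $c=sc_1+c_2$ with nonnegative Hermitian forms $c_1,c_2$. Both $|b_0(u,v)|$ and $|c(u,v)|$ are at most $\|u\|_\lambda\|v\|_\lambda$.

Note that $S(\Pi\operatorname{div}u)=\|Qu\|$. By Lemma 1, each $u\in X$ therefore has a *lift* $w\in X$ with
$$u-w\in Z,\qquad \|w\|_\lambda\le K|u|_\lambda . \tag{11}$$

Write $\hat u=\sum_{n\ge0}u^n\zeta^n$. With the history in Theorem 2, the generating function of $Du$ is $s(\hat u-u_*/\delta)$. Put $R=s\Psi\hat u-\Pi\operatorname{div}\hat u$. The first and third lines of (4) give
$$\hat q=(r^{-1}-1)R+\hat g/r.$$
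Since $-(R,\operatorname{div}v)=a(\hat u,v)$, the momentum equation becomes
$$b(\hat u,v)=\hat F(v)+\frac s\delta(u_*,v)+\frac1r(\hat g,\operatorname{div}v). \tag{12}$$

We will prove the following property in both cases, uniformly in $\zeta\in\mathbb D$, $\tau$ and $h$.

> **(R)** The equation $b(u,\cdot)=F$ has a unique solution for each $F\in X'$, and $\|u\|_\lambda\le C\|F\|_\lambda'$.

Because $b_\zeta(u,v)=\overline{b_{\bar\zeta}(v,u)}$, the a priori bound at $\zeta$ and $\bar\zeta$ implies unique solvability.

**Lemma 2.** *Property (R) holds with $C=3/\gamma$ wherever $|r|\le\varepsilon_0:=(1+4K^2/\gamma^2)^{-1}$.*

*Proof.* Let $b(u,\cdot)=F$, let $w$ be a lift of $u$, and put $z=u-w\in Z$. Testing with $z$ gives $\gamma\|z\|_\lambda\le\|F\|_\lambda'+\|w\|_\lambda$. Hence
$$\|u\|_\lambda\le\gamma^{-1}(\|F\|_\lambda'+2\|w\|_\lambda).$$
Testing with $w$ and using $a(u,w)=a(u,u)$ gives
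$$|r^{-1}-1|\,\gamma|u|_\lambda^2\le(\|F\|_\lambda'+\|u\|_\lambda)K|u|_\lambda .$$
Since $|r^{-1}-1|\ge4K^2/\gamma^2$, we obtain $\|w\|_\lambda\le\frac\gamma4(\|F\|_\lambda'+\|u\|_\lambda)$. Substitute this in the first bound. ∎

**Lemma 3.** *Suppose (R) holds at $\zeta$.*

*(a) If $b(u,\cdot)=F+G/r$ and $G$ vanishes on $Z$, then $\|u\|_\lambda\le C(\|F\|_\lambda'+\|G\|_\lambda')$.*

*(b) Let $b(u,\cdot)=F$, and let $V\in Z$ solve the backward Euler problem*
$$\frac\delta\tau(V,v)+(\nabla V,\nabla v)=F(v)\qquad\forall v\in Z.$$
*Then $\|u-V\|_\lambda\le C|\delta|\,\|F\|_\lambda'$.*

*Proof.* (a) By (11), $X/Z$ is a Hilbert space under $|\cdot|_\lambda$, and $|G(v)|\le K\|G\|_\lambda'|v|_\lambda$. The Lax–Milgram lemma and (11) give $w$ with $a(w,\cdot)=G$ and $\|w\|_\lambda\le K^2\gamma^{-1}\|G\|_\lambda'$. Apply (R) to $b(u-w,\cdot)=F-c(w,\cdot)$.

(b) Let $w$ be a lift of $u$. Then $a(u,u)=r(F(w)-c(u,w))$. By (R), (11) and (3),
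$$\|w\|_\lambda\le C|r|\,\|F\|_\lambda'\le C|\delta|\,\|F\|_\lambda'.$$
Also $\|V\|_\lambda\le C\|F\|_\lambda'$, because $\operatorname{Re}\delta>0$ and $|\delta|/\tau\asymp\lambda$. The function $y=u-w-V\in Z$ satisfies
$$b_0(y,v)=-b_0(w,v)-(s-\delta/\tau)(V,v)\qquad\forall v\in Z.$$
Take $v=y$ and use $|s-\delta/\tau|\le C|\delta|\lambda$. ∎

## 4. Construction of the filters

The identity $H_\eta^{-1}=1+\eta\zeta/\delta$ and the bound $\operatorname{Re}(\zeta/\delta)\ge-\frac12$ give
$$|H_\eta|\le\frac{\cos(\arg H_\eta)}{1-\eta/2}\le2\qquad\text{on }\overline{\mathbb D}\setminus\{1\}. \tag{13}$$

### 4.1 Time derivatives of every order

The BDF symbol $d_{\rm B}=\sum_{j=1}^k\delta^j/j$ is admissible for $k\le6$. For $k=2,3,4,5,6$, one may take $\Theta=90^\circ,94^\circ,107^\circ,129^\circ,163^\circ$ [16, §V.2].

For arbitrary $k$, use the filtered backward Euler symbol
$$d=\delta+(d_{\rm B}-\delta)(1-H_\sigma^k). \tag{14}$$
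It has order at least $k$, since $d-d_{\rm B}=O(\delta^{k+2})$. The identity $\delta(1-H_\sigma)=\sigma\zeta H_\sigma$ and (13) give $|\delta(1-H_\sigma^k)|\le C_k\sigma$. As $d_{\rm B}-\delta=O(\delta^2)$, it follows that $|d/\delta-1|\le C_k\sigma$ on $\overline{\mathbb D}$.

Thus (14) is admissible for small $\sigma$, with $\Theta$ arbitrarily close to $\pi/2$. The existence of $A(\alpha)$-stable multistep methods of every order is classical [17].

### 4.2 Proof of (R) in case (L)

By Lemma 2, we need only consider points where $|r|>\varepsilon_0$. At such points, $|H_\eta|\ge\varepsilon_1:=2^{1-k}\varepsilon_0$. By (13),
$$|\arg H_\eta|\le\frac\pi2-\frac{\varepsilon_1}2 .$$
Moreover,
$$|H_{\eta^2}^{-1}-1|=\eta\,|H_\eta^{-1}-1|\le2\eta/\varepsilon_1 .$$
Hence $\arg r=\arg H_\eta+o(1)$ as $\eta\to0$, uniformly over these points. There are two possibilities.

* If $|\delta|\le\sqrt\eta$, then $|\arg d|\le\pi/2+o(1)$ by (3). So $|\arg d|+|\arg r|\le\pi-\varepsilon_1/2+o(1)$.
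* If $|\delta|>\sqrt\eta$, then $|H_\eta^{-1}-1|\le\sqrt\eta$. So $|\arg d|+|\arg r|\le\Theta+o(1)$.

Put $\beta_0=\min\{\varepsilon_1/4,(\pi-\Theta)/2\}$. For $\eta\le\eta_0(d,k,K)$, we conclude that $|\arg d|+|\arg r|\le\pi-\beta_0$. The four numbers $s,1,s/r,1/r$ therefore lie in one sector of opening $\pi-\beta_0$. Their coefficients in
$$b(v,v)=s\,c_1(v,v)+c_2(v,v)+\frac sr\|Qv\|^2+\frac1r\|\Pi\operatorname{div}v\|^2$$
are nonnegative. Since $|r|\le2^k$, this gives
$$|b(v,v)|\ge2^{-k}\sin(\beta_0/2)\,\|v\|_\lambda^2 .$$
Property (R) follows. ∎

### 4.3 Schemes satisfying (6)

For the classical scheme, $\operatorname{Re}d\ge0$, so $\operatorname{Re}\sqrt{1+xd}\ge1$. On $\zeta=e^{i\theta}$,
$$\operatorname{Re}\delta^2=-2\cos\theta\,(1-\cos\theta)\ge-\tfrac12 .$$
The minimum principle extends this bound to the disc, and (6) follows.

Now let $r=H_\eta^k$ and $z=\sqrt{1+xd}$. We have $|\arg z|\le\Theta/2$ and $|z|^2\ge\sin\Theta$. If $r=-z$, then $k|\arg H_\eta|\ge\pi-\Theta/2$. By (13), this is impossible when
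$$\cos\frac{\pi-\Theta/2}{k}<\Big(1-\frac\eta2\Big)(\sin\Theta)^{1/(2k)}. \tag{15}$$
The following choices satisfy (15).

| $d$ | $\eta$ | left side | right side |
|---|---|---|---|
| BDF3 | $1/2$ | $<0.72$ | $>0.74$ |
| BDF4 | $1/4$ | $<0.855$ | $>0.865$ |
| BDF5 | $1/10$ | $<0.921$ | $>0.925$ |

For arbitrary $k$, inequality (15) holds if we use (14) with $\Theta$ close to $\pi/2$ and take $\eta$ small.

## 5. Proof of (R) in case (S)

In this section $\Omega$ is smooth. For $u\in H^2\cap H_0^1$, define the Stokes pressure [3] by
$$\nabla p_S(u)=Q(\Delta u-\nabla\operatorname{div}u).$$
Let $\mathbf n$ be the outward normal and $j=\partial_{\mathbf n}u$. On $\Gamma$, we have $\operatorname{div}u=j\cdot\mathbf n$. Integration by parts gives
$$\int_\Omega\nabla p_S(u)\cdot\nabla\psi=\int_\Gamma j\cdot\nabla_\Gamma\psi\qquad\forall\psi\in H^2(\Omega). \tag{16}$$
In particular, $p_S(u)$ is harmonic.

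The next lemma replaces the commutator estimate of [3]. It uses the phase of the pressure term as well as its size.

**Lemma 4.** *Suppose $|\arg s|\le\Theta$, $|E|\le C_0$, and*
$$\Big|1-\frac{E\mu}{\mu+\sqrt{s+\mu^2}}\Big|\ge c_0>0\qquad\forall\mu>0. \tag{17}$$
*There are $C,s_0$, depending only on $\Omega,\Theta,C_0,c_0$, such that for $|s|\ge s_0$ and $u\in H^2\cap H_0^1$,*
$$|s|\,\|u\|+\|u\|_{H^2}\le C\,\|su-\Delta u+E\nabla p_S(u)\| .$$

*Proof.* Put $p=p_S(u)$, $f=su-\Delta u+E\nabla p$ and $\mathcal N=|s|\|u\|+\|u\|_{H^2}$. Assume $|s|\ge1$. The resolvent estimate for the Dirichlet Laplacian gives
$$\mathcal N\le C(\|f\|+\|\nabla p\|). \tag{18}$$

*Step 1: lower-order terms.* We have $\|\nabla p\|\le C\mathcal N$ and $\|u\|_{H^1}\le C|s|^{-1/2}\mathcal N$. In (16), take $\psi$ with $-\Delta\psi=\bar p$ and $\partial_{\mathbf n}\psi=0$. This gives $\|p\|\le C\|j\|_{L^2(\Gamma)}$. Apply the trace inequality $\|v\|^2_{L^2(\Gamma)}\le C\|v\|\|v\|_{H^1}$ first to $\nabla u$ and then to $p$. We obtain
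$$\|u\|_{H^1}+\|p\|+\|p\|_{L^2(\Gamma)}\le C|s|^{-1/8}\mathcal N . \tag{19}$$

*Step 2: transfer to a cylinder.* Near $\Gamma$, use coordinates $x=x'-y\,\mathbf n(x')$ with $x'\in\Gamma$. For small $\epsilon>0$, choose a smooth cutoff $0\le\chi(y)\le1$ that equals 1 for $y\le\epsilon$ and 0 for $y\ge2\epsilon$. Regard $\tilde u=\chi u$ and $\tilde p=\chi p$ as functions on $\mathcal C=\Gamma\times(0,\infty)$, with the product metric. Vectors keep their Cartesian components. Write
$$\vartheta=\|f\|+\epsilon\mathcal N+C_\epsilon|s|^{-1/8}\mathcal N ,$$
where $C_\epsilon$ is sufficiently large. Constants denoted by $C$ are independent of $\epsilon$.

The principal coefficients of $\Delta$ and $\partial_y^2+\Delta_\Gamma$ differ by $O(y)$. The same is true of $\nabla$ and $\nabla_0:=\nabla_\Gamma-\mathbf n\partial_y$. Lower-order terms and terms containing derivatives of $\chi$ are controlled by (19). Hence
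$$\|(s-\partial_y^2-\Delta_\Gamma)\tilde u+E\nabla_0\tilde p\|_{L^2(\mathcal C)}\le C\vartheta . \tag{20}$$

Next take $\psi=\chi Y$ in (16), with $Y$ smooth. We have
$$\int_\Omega\nabla p\cdot\nabla(\chi Y)=\int_\Omega\big[\nabla\tilde p\cdot\nabla Y-p\,\nabla\chi\cdot\nabla Y-p\operatorname{div}(Y\nabla\chi)\big].$$
Replacing the metric by the product metric and using (19) gives
$$\Big|\int_{\mathcal C}\nabla_0\tilde p\cdot\nabla_0Y-\int_\Gamma j\cdot\nabla_\Gamma Y\Big|\le C\vartheta\|Y\|_{H^1(\mathcal C)} . \tag{21}$$

*Step 3: expansion on the boundary.* Take a real orthonormal eigenbasis of $-\Delta_\Gamma$. Let $\phi_i$ be its members with positive eigenvalues $\mu_i^2$, so that $\inf_i\mu_i>0$. Put
$$P_i(y)=\int_\Gamma\tilde p\,\phi_i,\qquad W_i(y)=\int_\Gamma\tilde u\cdot\nabla_\Gamma\phi_i,\qquad j_i=\int_\Gamma j\cdot\nabla_\Gamma\phi_i .$$
Then $W_i(0)=0$ and $W_i'(0)=-j_i$.

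The componentwise commutator $[\Delta_\Gamma,\nabla_\Gamma]$ has order at most two and annihilates constants. It can therefore be written as $\mathcal T\nabla_\Gamma$, with $\mathcal T$ of order at most one. Thus
$$\int_\Gamma\Delta_\Gamma\tilde u\cdot\nabla_\Gamma\phi_i=-\mu_i^2W_i+\int_\Gamma\mathcal T^*\tilde u\cdot\nabla_\Gamma\phi_i ,$$
and $\|\mathcal T^*\tilde u\|_{L^2(\mathcal C)}\le C\vartheta$ by (19). The fields $\nabla_\Gamma\phi_i/\mu_i$ are tangential and orthonormal. Testing (20) with them and using Bessel's inequality yields
$$(s+\mu_i^2)W_i-W_i''+E\mu_i^2P_i=\mu_if_i,\qquad \sum_i\|f_i\|_{L^2(0,\infty)}^2\le C\vartheta^2 . \tag{22}$$

Equip $H^1(0,\infty)$ with the norm $(\int|Y'|^2+\mu_i^2|Y|^2)^{1/2}$, and define
$$\Lambda_i(Y)=\int_0^\infty(P_i'Y'+\mu_i^2P_iY)\,dy-j_iY(0).$$
Applying (21) to finite sums $\sum Y_i(y)\phi_i$ shows that
$$\sum_i\|\Lambda_i\|^2\le C\vartheta^2 . \tag{23}$$

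*Step 4: one mode.* Drop the index $i$ and put $\kappa=\sqrt{s+\mu^2}$. Then $\operatorname{Re}\kappa\ge\gamma^{3/2}\mu$, so $\|e^{-\kappa y}\|_{L^2}\le C\mu^{-1/2}$.

Write $P=P(0)e^{-\mu y}+P^\circ$, where $P^\circ(0)=0$. Evaluating $\Lambda$ at $e^{-\mu y}$ and at $\overline{P^\circ}$ gives
$$|\mu P(0)-j|\le\mu^{1/2}\|\Lambda\|,\qquad \mu\|P^\circ\|_{L^2}\le\|\Lambda\| .$$
Multiply (22) by $e^{-\kappa y}$ and integrate:
$$-j+\frac{E\mu^2}{\mu+\kappa}P(0)=\int_0^\infty(\mu f_i-E\mu^2P^\circ)e^{-\kappa y}\,dy .$$
Eliminating $j$ gives
$$\mu|P(0)|\,\Big|1-\frac{E\mu}{\mu+\kappa}\Big|\le C\mu^{1/2}\big(\|\Lambda\|+\|f_i\|_{L^2}\big).$$

*Step 5: conclusion.* By (17), (22) and (23), we have $\sum_i\mu_i|P_i(0)|^2\le C\vartheta^2$. Together with (19), this gives $\|p\|_{H^{1/2}(\Gamma)}\le C\vartheta$. Since $p$ is harmonic, $\|\nabla p\|\le C\vartheta$. Now (18) becomes
$$\mathcal N\le C\|f\|+C(\epsilon+C_\epsilon|s|^{-1/8})\mathcal N .$$
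Choose $\epsilon$ small and then $s_0$ large. ∎

**Lemma 5.** *Let $(d,r)$ be admissible and satisfy (6). There is $\tau_0>0$ such that, for $\tau\le\tau_0$ and $\zeta\in\mathbb D$, the operator*
$$\mathcal L_\zeta u=su-\Delta u+(1-r)\nabla p_S(u)$$
*is an isomorphism $H^2\cap H_0^1\to L^2$, and*
$$\lambda\|u\|+\|u\|_{H^2}\le C\|\mathcal L_\zeta u\| . \tag{24}$$
*Moreover, (R) holds. The constants are independent of $\zeta$ and $\tau$.*

*Proof.* The definition of $p_S$ gives
$$Q\mathcal L_\zeta u=sQu-\nabla\operatorname{div}u-r\nabla p_S(u). \tag{25}$$
Since $a(u,v)=(sQu-\nabla\operatorname{div}u,v)$, it follows that
$$b(u,v)=\big((I-Q+r^{-1}Q)\mathcal L_\zeta u,v\big). \tag{26}$$
Put $f=\mathcal L_\zeta u$.

*Near $\zeta=1$.* Here $|r|\le\varepsilon_0$. Lemmas 2 and 3(a), applied to (26), give $\lambda\|u\|\le C\|f\|$. By (25),
$$\|\nabla\operatorname{div}u\|\le C\|f\|+C|r|\,\|u\|_{H^2}.$$
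The standard Stokes regularity estimate on a smooth domain is
$$\|u\|_{H^2}\le C\big(\|(I-Q)\Delta u\|+\|\nabla\operatorname{div}u\|\big).$$
Since $(I-Q)\Delta u=(I-Q)(su-f)$, we get $\|u\|_{H^2}\le C\|f\|+C|r|\|u\|_{H^2}$. This proves (24) for $|\delta|\le\delta_0$, where $\delta_0>0$ is independent of $\tau$.

*Away from $\zeta=1$.* If $|\delta|\ge\delta_0$, then $|s|\ge\delta_0/(C\tau)$. So Lemma 4 gives (24) for small $\tau$, provided (17) holds uniformly for $E=1-r$.

The left side of (17) equals $|z+r|/|z+1|$, where $z=\sqrt{1+xd}$ and $x=(\tau\mu^2)^{-1}$. We have $|z|^2\ge\gamma(1+x|d|)$. The quotient is therefore bounded below where $|r|\le|z|/2$. The set where $|r|\ge|z|/2$ is compact in $\overline{\mathbb D}\times[0,\infty)$: on it, $\zeta$ stays away from 1, and hence $x$ is bounded. On this set, (6) gives the lower bound.

*Invertibility.* At $\zeta=0$, the operator is $s-\Delta$, which is invertible. Estimate (24) and the method of continuity give invertibility throughout $\mathbb D$.

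*Property (R).* Let $A=\lambda-\Delta$ with Dirichlet conditions, and put $T_\zeta=\mathcal L_\zeta^{-1}(I-Q+rQ)$. By (26), $b(T_\zeta f,v)=(f,v)$. By (24), $AT_\zeta$ is uniformly bounded on $L^2$.

The symmetry of $b$ gives $T_\zeta^*=T_{\bar\zeta}$, so $T_\zeta A$ also has a uniformly bounded extension. By interpolation, so does $A^{1/2}T_\zeta A^{1/2}$. This says that $\|T_\zeta f\|_\lambda\le C\|(f,\cdot)\|_\lambda'$. Density gives solvability and the bound for all $F\in X'$. Solvability at $\bar\zeta$ gives uniqueness. ∎

## 6. Stability

All the recurrences are causal. To estimate a solution up to step $N$, we may therefore set the data to zero after that step.

The solutions grow at most geometrically, so their generating functions converge near zero. The invertibility results above continue these functions analytically to $\mathbb D$. We use Parseval's identity on circles $|\zeta|=\rho$ and, unless stated otherwise, let $\rho\uparrow1$.

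### Proof of Theorem 1

Let $V$ solve the BDF2 heat equation $DV^n=\Delta V^n$ for $n\ge2$, with Dirichlet conditions, $V^0=u^0$ and $V^1=u^1$. Testing with $-\Delta V^n$ and using the BDF2 energy identity gives
$$\max_n\|\nabla V^n\|^2+\tau\sum_{n\ge2}\|V^n\|_{H^2}^2\le C(\|\nabla u^0\|^2+\|\nabla u^1\|^2).$$

Put $w=u-V$, so that $w^0=w^1=0$. Define $y^n=\nabla p^n-\nabla p_S(w^n)$. Then $y^n=\nabla p^n$ for $n=0,1$, and $y^n=Qf^n+\nabla p_S(V^n)$ for $n\ge2$. Equation (2) becomes $\mathcal L_\zeta\hat w=\hat\varphi$, where
$$\varphi^0=\varphi^1=0,\qquad \varphi^n=f^n-2y^{n-1}+y^{n-2}\quad(n\ge2).$$
The sum $\tau\sum_{n\le N}\|\varphi^n\|^2$ is at most a constant times the bracket in Theorem 1.

For $\tau\le\tau_0$, estimate (24) holds on $\mathbb D$, by Section 4.3 and Lemma 5. For every $\tau$, invertibility and (24) hold on a fixed disc $|\zeta|\le\rho_0<1$. Indeed, $1-r=O(\zeta)$, so on that disc $\mathcal L_\zeta$ is a small perturbation of $s-\Delta$. Parseval's identity gives
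$$\tau\sum_{n\le N}\big(\|\delta w^n/\tau\|^2+\|w^n\|_{H^2}^2\big)\le C\rho^{-2N}\tau\sum_{n\le N}\|\varphi^n\|^2,$$
with $\rho=1$ for $\tau\le\tau_0$ and $\rho=\rho_0$ otherwise. In the second case, $\rho_0^{-2N}\le e^{\omega t_N}$ with $\omega=2|\log\rho_0|/\tau_0$.

Finally, use $\|\nabla w^n\|^2\le2\sum_{j\le n}\|\delta w^j\|\|\Delta w^j\|$ and $\|\nabla p^n\|\le\|f^n\|+C\|u^n\|_{H^2}$. ∎

### Proof of Theorem 2

By linearity, we may treat $(F,u_*)$ and $g$ separately.

*Step 1: backward Euler.* Let $g=0$. Define $V^n\in Z$ by $V^{-1}=u_*$ and
$$(\delta V^n/\tau,v)+(\nabla V^n,\nabla v)=F^n(v)\qquad\forall v\in Z .$$
Testing with $V^n$ proves (8) for $V$. Testing with $\delta V^n$ gives
$$\frac1\tau\|\delta V^n\|^2+\frac12\|\nabla\delta V^n\|^2+\frac12\big(\|\nabla V^n\|^2-\|\nabla V^{n-1}\|^2\big)
\le\tau\|F^n\|_*^2+\frac1{4\tau}\|\delta V^n\|^2+\frac14\|\nabla\delta V^n\|^2 .$$
The numerical dissipation absorbs the last term. Thus $V$ also satisfies the velocity bounds in (7).

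*Step 2: the splitting defect.* Put $y=u-V$. By (12), $\hat u-u_*/\delta$ and $\hat V-u_*/\delta$ solve the two problems in Lemma 3(b), with the common right side $\hat F-\delta^{-1}(\nabla u_*,\nabla\cdot)$. Hence
$$\|\hat y\|_\lambda\le C\big(|\delta|\|\hat F\|_\lambda'+\|\nabla u_*\|\big).$$
Since $\lambda\asymp|\delta|/\tau\le2/\tau$, we have $\|\hat F\|_\lambda'\le C\lambda^{-1/2}\|\hat F\|_*$. Therefore
$$\|\nabla\hat y\|^2+\tau^{-1}\|\delta\hat y\|^2\le C\|\hat y\|_\lambda^2\le C\big(\tau\|\hat F\|_*^2+\|\nabla u_*\|^2\big). \tag{27}$$

For the weaker norms, note that $\hat V$ solves the backward Euler problem with right side $\hat F+\tau^{-1}(u_*,\cdot)$. The right side of (12) differs from this by $\tau^{-1}(d/\delta-1)(u_*,\cdot)$. Lemma 3(b), (R) and (3) give
$$\|\hat y\|_\lambda\le C|\delta|\big(\|\hat F\|_{X'}+\tau^{-1}\lambda^{-1/2}\|u_*\|\big).$$
It follows that
$$\|\hat y\|^2+\tau\|\nabla\hat y\|^2\le C\lambda^{-1}\|\hat y\|_\lambda^2\le C\big(\tau\|\hat F\|_{X'}^2+\|u_*\|^2\big). \tag{28}$$

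Apply Parseval's identity to (27) and (28), and bound each maximum over $n$ by the corresponding sum. With Step 1, this proves (8) and the velocity bounds in (7) when $g=0$.

*Step 3: pressure perturbations.* Let $F=0$ and $u_*=0$. Interpolating between $L^2$ and $H^1$ in the first argument gives
$$|(\hat g,\operatorname{div}v)|\le C\|\hat g\|_{H^{1/2}}\|v\|^{1/2}\|\nabla v\|^{1/2}\le C(1+\lambda)^{-1/4}\|\hat g\|_{H^{1/2}}\|v\|_\lambda .$$
This functional vanishes on $Z$. For data truncated after step $N$, we also have $(\tau+|\delta|)\|\hat g\|_{H^{1/2}}\le2[g]_N$. Lemma 3(a) gives
$$\|\hat u\|_\lambda\le C[g]_N\,\tau^{-1}(1+\lambda)^{-5/4}.$$

On $\zeta=\rho e^{i\theta}$, with $\rho\ge\frac12$ and $|\theta|\le\pi$, we have $\lambda\ge|\theta|/(C\tau)$. Thus $\int(1+\lambda)^{-\alpha}d\theta\le C_\alpha\tau$ for $\alpha>1$. Cauchy's coefficient formula, with $\alpha=5/4$, gives $\|\nabla u^n\|\le C[g]_N$. Moreover,
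$$\|\nabla\hat u\|^2+\|\delta\hat u/\tau\|^2\le C(1+\lambda)\|\hat u\|_\lambda^2 .$$
Parseval's identity, with $\alpha=3/2$, gives the remaining velocity bounds.

*Step 4: the pressure.* Lemma 1 and the momentum equation give
$$\|q^n\|\le C(\|Du^n\|+\|\nabla u^n\|+\|F^n\|_{X'}).$$
By the last line of (4), $p^n$ satisfies the same bound. Since $d/\delta$ is bounded in $\mathbb D$, we have $\sum_{n\le N}\|Du^n\|^2\le C\sum_{n\le N}\|\delta u^n/\tau\|^2$. This completes (7). ∎

## 7. Proof of Theorem 3

Assume $\tau\le1$. Put
$$\varepsilon=\tau^k+h^m,\qquad \varrho=\min(\tau^{-1/4},h^{-1/2}),$$
with $\varrho=\tau^{-1/4}$ when $h=0$. Then
$$\varrho\varepsilon\le\tau^{k-1/4}+h^{m-1/2}\longrightarrow0\qquad\text{as }\tau,h\to0. \tag{29}$$

The standard error estimate for (9) gives
$$\|\nabla\partial_t^j(U-\mathbf u)\|+\|\partial_t^j(P-\mathbf p)\|\le Ch^m,\qquad j\le k+1 .$$
The inverse inequality and the $H^{1/2}$ stability of $\Pi$ then show that $P$ is bounded in $C^{k+1}([0,T];H^{1/2})$, uniformly in $h$.

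*Step 1: consistency.* Let a bar denote an error sequence with its values for $n<J$ replaced by zero. Define
$$\alpha=d_0\bar e_w-d_1\bar e/\tau,\qquad \beta=r_0\bar e_q-(r_0-r_1)\bar e_p .$$
For $n\ge2J$, scheme (10) gives
$$\alpha^n=(d_1U/\tau-d_0U_t)^n\in Z,\qquad \beta^n=-(r_1P)^n .$$
For $J\le n<2J$, there are additional contributions from the starting values. They are $O(\varepsilon)$ in $L^2$ and $H^{1/2}$, respectively.

Taylor's theorem gives $\|\alpha^n\|+\|\beta^n\|_{H^{1/2}}\le C\varepsilon$ for all $n$, and $\|\delta\beta^n\|_{H^{1/2}}\le C\tau^{k+1}$ for $n>2J$. Also $\Psi\alpha^n=0$ for $n\ge2J$. Hence, for $t_N\le T$,
$$\max_{n\le N}\|\alpha^n\|+[\Psi\alpha]_N+[\beta]_N\le C\varepsilon . \tag{30}$$

Set $\tilde\alpha=d_0^{-1}\alpha$ and $\tilde e_p=\bar e_p-\Psi\tilde\alpha$, so that $\bar e_w=D\bar e+\tilde\alpha$. Subtract (1) from (10), using (9) and $U,U_t\in Z$. We find that $(\bar e,\tilde e_p,\bar e_q)$ solves (4) with zero history and
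$$g=(1-r)\Psi\tilde\alpha+r_0^{-1}\beta .$$
The forcing vanishes for $n<J$. For $n\ge J$, it is
$$F^n=(\mathbf u_t-U_t)(t_n)-\tilde\alpha^n+B(\mathbf u(t_n))-B(u^n_\sharp).$$
The Taylor coefficients of $r$, $1/d_0$ and $1/r_0$ are absolutely summable. Thus (30) gives $\|\tilde\alpha^n\|+[g]_N\le C\varepsilon$.

*Step 2: convection.* Let $\xi^n=u_\sharp^n-\mathbf u(t_n)$. Then
$$\|\nabla\xi^n\|\le C\Big(\varepsilon+\sum_{j=1}^k\|\nabla e^{n-j}\|\Big). \tag{31}$$
Since $H^{1+m}\subset W^{1,3}\cap L^\infty$,
$$\|\mathbf u\cdot\nabla\xi+\xi\cdot\nabla\mathbf u\|\le C\|\nabla\xi\| .$$
For the quadratic term,
$$|\langle\xi\cdot\nabla\xi,v\rangle|\le\|\xi\|_{L^6}\|\nabla\xi\|\|v\|_{L^3}\le C\|\nabla\xi\|^2\|v\|^{1/2}\|\nabla v\|^{1/2}.$$
For $v\in X$, Young's inequality and, when $h>0$, the inverse inequality give
$$\|v\|^{1/2}\|\nabla v\|^{1/2}\le C\varrho\,(\|v\|^2+\tau\|\nabla v\|^2)^{1/2}.$$
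Consequently,
$$\|F^n\|_*\le C\varepsilon+C(1+\varrho\|\nabla\xi^n\|)\|\nabla\xi^n\| . \tag{32}$$

*Step 3: induction.* Suppose $\varrho\|\nabla e^n\|\le1$ for all $n<N$. By (29), this holds for $N=J$ when $\tau$ and $h$ are small. Theorem 2, (31) and (32) give, for $J\le N'\le N$,
$$\|\nabla e^{N'}\|^2+\tau\sum_{n\le N'}\|\tilde e_p^n\|^2\le C\varepsilon^2+C\tau\sum_{n<N'}\|\nabla e^n\|^2 .$$
By Gronwall's lemma, the left side is at most $C_1^2\varepsilon^2$, where $C_1$ is independent of $N$, $\tau$ and $h$.

Using (29), choose $\tau_*$ and $h_*$ so that $C_1\varrho\varepsilon\le1$. The induction then continues up to time $T$. The bound $\|\bar e_p^n-\tilde e_p^n\|\le C\varepsilon$, the starting hypothesis and the projection estimates finish the proof. ∎

## 8. Proof of Theorem 4

Let $l\ge3$ be the order of the zero of $r$ at 1. Since $r>0$ on $[0,1)$, we can write $r=\psi(\delta)^l$ near $\delta=0$, where $\psi$ is conformal, $\psi(0)=0$ and $\psi'(0)>0$.

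For small $t>0$, put $\delta_t=\psi^{-1}(t^{1/l}e^{i\pi/l})$. As $t\to0$, we have $\delta_t\to0$ and $\arg\delta_t\to\pi/l<\pi/2$. We may therefore fix $t$ so that $\zeta_0=1-\delta_t\in\mathbb D$ and $r(\zeta_0)=-t$.

On the ellipse $\Omega=\{tx^2+y^2<1\}$, take
$$v=(1-tx^2-y^2,\,0)\in H_0^1 .$$
Then $-\Delta v=(2+2t,0)$ and $-\nabla\operatorname{div}v=(2t,0)$. Hence
$$-\Delta v-(r(\zeta_0)^{-1}-1)\nabla\operatorname{div}v=0 .$$
Only the terms proportional to $s$ remain in $b_{\zeta_0}(v,\cdot)$, so $\|b_{\zeta_0}(v,\cdot)\|_{X'}\le C/\tau$.

Suppose (8) held uniformly in $\tau$ and $N$. For $u_*=0$, the causal convolution $F\mapsto u$ would be bounded from $\ell^2(X')$ to $\ell^2(X)$, uniformly in $\tau$. Its transfer function $T(\zeta)$ would then be analytic and uniformly bounded in $\mathbb D$.

By (12), $T(\zeta)\,b_\zeta(v,\cdot)=v$ near zero, and hence throughout $\mathbb D$. At $\zeta_0$, this gives $\|\nabla v\|\le C/\tau$, which is false for large $\tau$. ∎
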